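\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\aA}{\mathcal A}
\newcommand{\aB}{\mathcal B}
\newcommand{\bA}{\mathbb A}
\newcommand{\hH}{\mathfrak H}
\newcommand{\hK}{\mathfrak K}
\newcommand{\End}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}

\title{Classifying noncommutative principal bundles\\ with connection over Connes--Landi manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let a compact Lie group act freely on a unital C$^*$-algebra whose fixed point algebra is a Connes--Landi manifold. We show that the Dirac operator of the base has a lift respecting central one-forms if and only if the algebra is associated with a classical equivariant principal bundle and a homogeneous fibre. The proof extracts a parallel transport from the lifted operator. In particular, such a bundle over a simple quantum torus is always cleft. We also answer a question of Schwieger and Wagner on lifts of one-forms in the negative.
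\end{abstract}

\section{Introduction}

A connection on a principal bundle over a Riemannian manifold serves two purposes. It lifts the Dirac operator of the base to the total space, and it transports the fibres along curves. In noncommutative geometry a principal bundle is a free action of a compact Lie group $G$ on a unital C$^*$-algebra $\aA$, and the first purpose is taken as the starting point: one looks for a spectral triple on $\aA$ that lifts a given one on $\aB:=\aA^G$. Schwieger and Wagner~\cite{SW} constructed such lifts under uniform bounds on a factor system. They left open whether one-forms can always be lifted along with the operator, and they named a geometric notion of parallel transport as a goal for noncommutative gauge theory.

The main testing ground for this theory is the class of Connes--Landi manifolds~\cite{CL}, which contains the quantum tori, the $\theta$-spheres, and the classical manifolds. The familiar principal bundles with connection over these spaces come from classical bundles to which the deforming torus action lifts. It is natural to ask whether there are others.

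The purpose of this article is to answer this question for all compact Lie groups and all deformation parameters. We call a lift \emph{central} if the one-forms of the base lift and the central ones commute with $\aA$, as they do for a classical bundle. We prove that a central lift exists if and only if
\[
	\aA\cong C(P,Q)^L .
\]
Here $L$ is a compact Lie group, $P$ is a classical $L$-equivariant principal bundle over the undeformed manifold, and $Q$ carries an ergodic action of $L\times G$ (Theorem~\ref{thm:main}). The pair $(P,Q)$ is a complete invariant. We assume no torus action on $\aA$, no local triviality, and no equivariance of the lifted operator. The connections on $\aA$ turn out to be the invariant classical connections on $P$ (Corollary~\ref{cor:conn}). Thus principal gauge theory over a Connes--Landi manifold, with central one-forms, is classical equivariant gauge theory.

If the base is an undeformed manifold and is central in $\aA$, the theorem covers all lifts and becomes a version of Ehresmann's fibration theorem (Corollary~\ref{cor:ehr}). In general we do not classify non-central lifts, such as those to the crossed product by an isometry that moves the torus orbits.

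\subsection*{Survey of the field}

Lifts of spectral triples were constructed for equicontinuous crossed products by Bellissard, Marcolli, and Reihani~\cite{BMR}, for circle and torus bundles by D\k{a}browski, Sitarz, and Zucca~\cite{DS,DZ}, and for compact Lie groups in~\cite{SW}. Wagner~\cite{Wag} recently gave sufficient conditions for saturated Fell bundles. \'Ca\'ci\'c and Mesland~\cite{CM} developed a gauge theory for principal spectral triples. The circle case was studied further by \'Ca\'ci\'c~\cite{Ca24} and Kaad~\cite{Kaad}. In~\cite{FGM,Lat} the operator is modified in order to dispense with equicontinuity. Lifts of derivations are treated in~\cite{SWAt}.

Deformations of equivariant principal bundles go back to Landi and van Suijlekom~\cite{LvS}; see also~\cite{ABPS,CM}. Our theorem is a converse to these constructions, and one direction of it is a variant of them. It differs from \'Ca\'ci\'c's reconstruction theorem~\cite{Ca15}, in which the torus action is part of the data. In formal deformation theory, Bursztyn and Waldmann~\cite{BW} showed that a deformed bimodule carries a canonical connection along the symplectic leaves. The automatic lift of the torus action in Corollary~\ref{cor:torus} is a related phenomenon. To the best of our knowledge, no classification of the present kind was known.

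\subsection*{Organization of the article}

After the preliminaries, we introduce in Section~\ref{sec:toric} the model bundles, which we call toric, and lift the Dirac operator to them. The converse occupies Sections~\ref{sec:transport} and~\ref{sec:class} and has four steps:
\begin{enumerate}
\item We turn a lift into derivations of the total space that extend vector fields (Lemma~\ref{lem:der}).
\item Using nuclearity, we integrate them to a parallel transport between the von Neumann closures of the fibres over the free orbits (Lemma~\ref{lem:vN}).
\item We show that this transport preserves the C$^*$-fibres (Theorem~\ref{thm:transport}).
\item We complete the space of transported frames across the singular orbits, which gives $P$ (Theorem~\ref{thm:main}).
\end{enumerate}
The remaining sections concern quantum tori. Section~\ref{sec:qt} shows that bundles with a central lift are cleft. Section~\ref{sec:double} answers the question of~\cite[Rem.~5.2]{SW}. Section~\ref{sec:cocycle} gives smooth $\SU(2)$-bundles, arbitrarily close to the trivial one, that are not toric.

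\section{Preliminaries and notation}

Throughout, $G$ is a compact Lie group, homomorphisms are unital $^*$-homomorphisms, and spaces of homomorphisms carry the topology of pointwise norm convergence.

\paragraph*{About free actions}
Let $\alpha$ be an action of $G$ on a unital C$^*$-algebra $\aA$, and let $E$ be the conditional expectation onto $\aA^G$. For a finite-dimensional unitary representation $\sigma$, a rectangular matrix $x$ over $\aA$ is \emph{$\sigma$-covariant} if $\alpha_g(x)=x\sigma_g$ for all $g$. The entries of covariant matrices span the algebra of $G$-finite elements. The action is free if and only if for each $\sigma$ there is a $\sigma$-covariant isometry $s$, meaning that $s^*s=1$; see \cite[Lem.~3.2]{SW3}. Every $\sigma$-covariant $x$ then satisfies
\begin{equation}\label{eq:frame}
	x=(xs^*)\,s ,
\end{equation}
and $xs^*$ has entries in $\aA^G$. We use two consequences.
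\begin{itemize}
\item[(F1)] $\aA$ is generated by $\aA^G$ and the entries of any covariant isometry for a faithful self-conjugate representation $\sigma_0$. Indeed, tensor powers of such an isometry are isometries, and every irreducible representation occurs in a power of $\sigma_0$.
\item[(F2)] An equivariant homomorphism out of a free system is an isomorphism if it is one on the fixed point algebras. It is injective because $E$ is faithful, and surjective by~\eqref{eq:frame}.
\end{itemize}

\paragraph*{About Connes--Landi manifolds}
Let $M$ be a closed connected oriented Riemannian manifold of positive dimension. Let $K$ be a compact Abelian Lie group acting effectively on $M$ by orientation preserving isometries. Let $\bA$ be the group C$^*$-algebra of $\hat K$ twisted by a $2$-cocycle with nondegenerate commutator. It is generated by unitaries $U^k$, $k\in\hat K$, and carries the gauge action $\beta_x(U^k)=k(x)U^k$.

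The algebra $\bA$ is simple and nuclear, and it has a unique tracial state $\tr$. Its weak closure $R$ in the GNS representation is a factor, and $\bA$ consists of the elements of $R$ with norm continuous $\beta$-orbit. The automorphisms $\Ad U^k$ form a dense subgroup of $\beta(K)$.

Following~\cite{CDV}, we put
\[
	\aB:=\{b\in C(M,\bA): b(xm)=\beta_x(b(m))\ \ \forall x\in K,\ m\in M\}
\]
and write $\aB_0$ for its subalgebra of smooth maps. Fix a $K$-equivariant Clifford module $S$ with invariant connection and Clifford multiplication $c$. Its Dirac operator acts on $\hH_\aB:=L^2(M,S\otimes L^2(R))^K$ as an operator $D_\aB$ with $[D_\aB,b]=c(db)$. This is a spectral triple on $\aB$.

Every Connes--Landi deformation of $M$ along a torus $\T^n$ has this form, for any matrix $\theta$. One takes for $K$ the annihilator of the radical of the bicharacter $e^{2\pi i\,k\cdot\theta l}$. The trivial group gives $\aB=C(M)$.

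The one-forms are the elements of the bimodule $\Omega^1$ spanned by the $b\,db'$ with $b,b'\in\aB_0$. Its central elements are the $K$-invariant scalar one-forms on $M$. To see that these lie in $\Omega^1$, embed $M$ by weight functions $z_i$ and expand a form in the $dz_i$.

Let $M_0\subseteq M$ be the set of points with trivial stabilizer. Its complement is a finite union of closed submanifolds of codimension at least two. Hence any $m,m'\in M_0$ are joined by a smooth curve in $M_0$ of length at most $2d(m,m')$. For $m\in M_0$ the evaluation $\ev_m:\aB\to\bA$ is onto, and its kernel is generated by the functions in $C(M)^K$ that vanish at $m$. The map $m\mapsto\ev_m$ is injective and continuous on all of $M$.

\paragraph*{About lifts}
A \emph{principal bundle over $\aB$} is a free action of $G$ on a unital C$^*$-algebra $\aA$ with $\aA^G=\aB$. Isomorphisms of bundles are equivariant and fix $\aB$ pointwise.

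As in~\cite[Def.~5.1]{SW}, a \emph{lift} is a spectral triple $(\aA_0,\hH_\aA,D_\aA)$ on $\aA$ together with a $\aB$-linear isometry $t:\hH_\aB\to\hH_\aA$ such that $D_\aA t=tD_\aB$ on the domain of $D_\aB$. As in~\cite[Thm.~5.4]{SW}, the dense $^*$-subalgebra $\aA_0$ is $G$-invariant, consists of $G$-finite elements, satisfies $\aA_0^G=\aB_0$, and contains the entries of a covariant isometry for each $\sigma$. The choice of $\aA_0$ is part of the lift. For $a\in\aA_0$ we put
\[
	\ell(a):=\sup_{g\in G}\|[D_\aA,\alpha_g(a)]\|<\infty .
\]

\begin{defn}
A lift \emph{embeds one-forms} if $c_\aA(b\,db'):=b[D_\aA,b']$ is a well-defined linear map on $\Omega^1$. It is \emph{central} if, in addition, $c_\aA(\eta)$ commutes with $\aA$ for every central $\eta\in\Omega^1$.
\end{defn}

The first property is the one considered in~\cite[Rem.~5.2]{SW}. When it holds, $c_\aA$ is a bimodule map and $c_\aA(\omega)t=tc(\omega)$.

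\paragraph*{About operator algebras}
We use three known results. If a compact group acts on a unital C$^*$-algebra with nuclear fixed point algebra, then the algebra is nuclear~\cite{DLRZ}. The weak closure of a nuclear C$^*$-algebra in any representation is injective. For an ergodic action of a compact group, the isotypic components are finite-dimensional and the invariant state is a trace~\cite{HLS}.

\section{Toric bundles}\label{sec:toric}

We begin with the fibres. Let $Q$ be a principal $G$-bundle over $\bA$, and let $N$ be its weak closure in the GNS representation of $\tr\circ E$. We write $L_Q$ for the group of $G$-equivariant automorphisms of $Q$ that restrict to some $\beta_x$ on $\bA$. Let $\rho:L_Q\to K$ be the resulting homomorphism and $L_Q^0$ its kernel.

\begin{lemma}\label{lem:fibre}
The following assertions hold:
\begin{enumerate}
\item $N^G=R$.
\item Let $s$ be a covariant isometry over $Q$. The matrices $h(s)$, with $h$ an equivariant automorphism of $N$ fixing $R$ pointwise, span a finite-dimensional space.
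\item $L_Q^0$ is a compact Lie group.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Multiplication by a covariant isometry $s$ identifies a multiplicity space of $L^2(Q)$ with $ss^*L^2(R)^n$, on which $r\in\bA$ acts as $srs^*$. The trace of $M_n(\bA)$ pulls back along this map to a multiple of $\tr$. So the action of $\bA$ on $L^2(Q)$ extends normally to $R$.

2. Put $z:=s^*h(s)$. Since $h$ fixes $ss^*$, we have $h(s)=sz$. Since $h$ fixes $srs^*$ for $r\in R$, we have $rz=s^*(srs^*)h(s)=zr$. The entries of $z$ thus lie in finitely many isotypic components of $R'\cap N$, and $G$ acts ergodically on that algebra.

3. Elements of $L_Q^0$ preserve $\tr\circ E$ and so extend to $N$. Apply assertion~2 to an isometry $s$ for $\sigma_0$. Every sequence $h_n$ in $L_Q^0$ has a subsequence along which $h_n(s)$ and $h_n^{-1}(s)$ converge. By (F1) this subsequence converges in $L_Q^0$. Again by (F1), the group acts faithfully on the span of the $h(s)$.
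\end{proof}

\begin{defn}
We call $Q$ a \emph{homogeneous fibre} if $L_Q$ is compact and $\rho$ is onto. In that case $L_Q$ is a Lie group by Lemma~\ref{lem:fibre}, and $L_Q\times G$ acts ergodically on $Q$. A \emph{$Q$-structure} is a closed $L_Q$-manifold $P$ with a smooth equivariant map $q:P\to M$ that is a principal $L_Q^0$-bundle. It defines the $G$-algebra
\[
	\aA(P,Q):=\{a\in C(P,Q): a(gp)=g(a(p))\ \ \forall g\in L_Q,\ p\in P\},
\]
whose fixed point algebra is $\aB$. A principal bundle over $\aB$ is \emph{toric} if it is isomorphic to some $\aA(P,Q)$.
\end{defn}

Suppose that a compact group $L$ acts on $Q$ through $L_Q$ and maps onto $K$. Then $Q$ is homogeneous by Lemma~\ref{lem:fibre}. Equivariant bundles for $L$ give $Q$-structures by extension of the structure group.

\begin{example}
Let $P\to M$ be a classical principal $G$-bundle. Suppose that a compact Abelian extension $\tilde K$ of $K$ acts on it, with the kernel $K_0$ of $\tilde K\to K$ acting as a central subgroup of $G$. Let $\tilde\bA\supseteq\bA$ be a twisted group algebra of the dual of $\tilde K$. Take $L=(\tilde K\times G)/K_0$ and $Q=(\tilde\bA\otimes C(G))^{K_0}$. The resulting toric bundle is the Connes--Landi deformation of $P$. The Hopf fibration $\mathbb S^7_{\theta'}\to\mathbb S^4_\theta$ of~\cite{LvS} arises in this way.
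\end{example}

\begin{theorem}\label{thm:toric}
The action of $G$ on $\aA:=\aA(P,Q)$ is free, and $D_\aB$ has a central lift to $\aA$.
\end{theorem}
\begin{proof}
Write $L:=L_Q$, and let $\aA_0$ consist of the smooth $G$-finite maps in $\aA$. Averaging over $L$ shows that $\aA_0$ is dense, and clearly $\aA_0^G=\aB_0$.

Fix $\sigma$ and $p\in P$. The stabilizer $L_p$ embeds into $K$, so it is Abelian. Approximate the rows of a covariant isometry over $Q$ by sums of $L_p$-eigenvectors. This gives finitely many covariant eigenrows $x_i$ such that $\sum x_i^*x_i$ is invertible. Multiplying each $x_i$ on the left by a suitable $U^k$, we may assume that it is $L_p$-invariant. It is then the value at $p$ of a covariant row over $\aA$. By compactness of $P$ and density of $\aA_0$, there is a covariant matrix $x$ over $\aA_0$ with $x^*x$ invertible. Hence $s:=x(x^*x)^{-1/2}$ is a covariant isometry over $\aA_0$.

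Choose an $L$-invariant principal connection on $P$, and let $\nabla$ be the horizontal derivative. On
\[
	\hH:=L^2\bigl(P,q^*S\otimes L^2(Q)\bigr)^L
\]
consider the horizontal Dirac operator $D_h$, defined on smooth $G$-finite sections. It is symmetric and $G$-invariant. It restricts to $D_\aB$ on $\hH^G=\hH_\aB$, and $[D_h,a]=c(\nabla a)$ is bounded for $a\in\aA_0$.

Multiplication by $s$ maps the corresponding multiplicity space of $\hH$ unitarily onto $ss^*\hH_\aB^n$. It carries $D_h$ to $ss^*D_\aB ss^*+s[D_h,s^*]$. By~\cite[Lem.~2.1]{SW}, $D_h$ is therefore essentially self-adjoint with compact resolvent on each isotypic component.

Let $D_v$ be the vertical Dirac operator of~\cite[Sec.~5.3]{SW} on $\hH\otimes\hH_{\rm spin}$. Let $\gamma$ be a grading of $\hH_{\rm spin}$ that anticommutes with it and fixes a unit vector $e$. Put $D_\aA:=D_h\otimes\gamma+D_v$ and $t\xi:=\xi\otimes e$. Then $D_\aA^2=D_h^2+D_v^2$. By~\cite[Lem.~2.2]{SW}, $D_v^2$ has spectrum below a given bound on only finitely many isotypic components. So $D_\aA$ has compact resolvent and defines a lift. Finally, $c_\aA(\omega)=c(\omega)\otimes\gamma$, which commutes with $\aA$ when $\omega$ is scalar-valued.
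\end{proof}

\section{Parallel transport}\label{sec:transport}

In this section we fix a principal bundle $\aA$ over $\aB$ and a lift. We assume one of the following:
\begin{itemize}
\item[(i)] the lift is central;
\item[(ii)] $K$ is trivial and $C(M)$ is central in $\aA$.
\end{itemize}
The algebra $\aA$ is separable by (F1), and it is nuclear because $\aB$ is.

\subsection{Lifting vector fields}

\begin{lemma}\label{lem:der}
The algebra $C(M)^K$ is central in $\aA$. Moreover, there is a faithful representation $\aA\subseteq\End(\hK)$ with the following property. For each real $K$-invariant vector field $X$ with compact support in $M_0$ there is a $^*$-derivation $\delta_X:\aA_0\to\End(\hK)$ such that
\[
	\delta_X(b)=Xb\quad\forall b\in\aB_0,
	\qquad
	\|\delta_X(a)\|\le\|X\|_\infty\,\ell(a)\quad\forall a\in\aA_0 .
\]
\end{lemma}
\begin{proof}
Let $\hK_0$ be the closed span of $\aA t\hH_\aB$, and let $\delta(a)$ be the compression of $[D_\aA,a]$ to $\hK_0$. Then $\delta$ is a derivation with $\delta(a)^*=-\delta(a^*)$, $\|\delta(a)\|\le\ell(a)$, and $\delta(b)t=tc(db)$ for $b\in\aB_0$. We first arrange that
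\begin{itemize}
\item[$(*)$] $\hat c(b\,db'):=b\delta(b')$ is well-defined on $\Omega^1$, and $\hat c(\eta)$ commutes with $\aA$ for central $\eta$.
\end{itemize}
In case (i) this holds as it stands.

In case (ii), replace $\delta(a)$ by the weak average of $z^*\delta(a)z$ with respect to an invariant mean on the Abelian unitary group of $\aB_0$. The properties listed above persist, and the values of $\delta$ now commute with $\aB$. Applying $\delta$ to $ab=ba$ gives
\[
	[\delta(b),a]=[\delta(a),b]=0 .
\]
So any operator $\sum b_i\delta(b_i')$ commutes with $\aA$. It is therefore determined by its restriction to $t\hH_\aB$, which gives $(*)$.

Let $\eta$ be a real invariant one-form and $f$ a smooth invariant function. Both $\hat c(\eta)$ and $\hat c(f\eta)=f\hat c(\eta)$ commute with $\aA$. Thus $[f,a]\hat c(\eta)=0$ for $a\in\aA$, and
\[
	0=[f,a]\,\hat c(\eta)^2a't\xi=-[f,a]\,a't\,|\eta|^2\xi
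	\qquad\forall a'\in\aA,\ \xi\in\hH_\aB .
\]
The vectors $|\eta|^2\xi$ are total in $\hH_\aB$, so $f$ commutes with $\aA$ on $\hK_0$. For real invariant $\eta,\eta'$ it follows that
\begin{equation}\label{eq:cliff}
	\hat c(\eta)\hat c(\eta')+\hat c(\eta')\hat c(\eta)=-2\langle\eta,\eta'\rangle ,
\end{equation}
because both sides commute with $\aA$ and agree on $t\hH_\aB$. As $\hat c(\eta)$ is skew-adjoint, its norm is at most $\|\eta\|_\infty$.

Now let $\hK:=\bigoplus_{g\in G}\hK_0$. On the summand with index $g$, compose the representation and $\delta$ with $\alpha_g$. The kernel of the new representation is a $G$-invariant ideal meeting $\aB$ trivially, so it is zero. Hence $C(M)^K$ is central in $\aA$.

Let $\eta$ be the form dual to $X$, and put
\[
	\delta_X(a):=-\tfrac12\bigl(\hat c(\eta)\delta(a)+\delta(a)\hat c(\eta)\bigr).
\]
This is a $^*$-derivation with the stated bound. Choose an invariant function $\chi$ with compact support in $M_0$ that equals $1$ on the support of $X$. Since $K$ acts freely on $M_0$, there are finitely many real invariant vector fields $X_i$ and forms $\eta_i$ with $\sum_i\eta_i\otimes X_i=\chi\cdot{\rm id}$. Then $\chi\,db=\sum_i(X_ib)\eta_i$. As $\hat c(\eta)=\chi\hat c(\eta)$, Equation~\eqref{eq:cliff} gives $\delta_X(b)=\sum_i(X_ib)\langle\eta,\eta_i\rangle=Xb$.
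\end{proof}

\subsection{Transporting the von Neumann fibres}

For $m\in M_0$ let $\hH_m$ be the GNS space of $\aA$ for the state $\tr\circ\ev_m\circ E$. We write $a_m$ for the operator of $a\in\aA$ on $\hH_m$, $Q_m$ for the C$^*$-algebra of all $a_m$, and $N_m$ for its weak closure. By Lemma~\ref{lem:der}, the kernel of $\ev_m$ acts as zero on $\hH_m$. So $Q_m$ is a principal bundle over $\bA$, with $b_m=b(m)$ for $b\in\aB$. By Lemma~\ref{lem:fibre}, $N_m^G=R$.

\begin{lemma}\label{lem:vN}
Let $m,m'\in M_0$ be joined by a smooth curve of length $\lambda$ in $M_0$. There is an equivariant isomorphism $\Pi:N_{m'}\to N_m$ that fixes $R$ pointwise and satisfies
\begin{equation}\label{eq:lip}
	\|\Pi(a_{m'})-a_m\|\le\sqrt{\dim M}\;\lambda\,\ell(a)\qquad\forall a\in\aA_0 .
\end{equation}
\end{lemma}
\begin{proof}
Parametrize the curve as $m_r$, $r\in I:=[0,\lambda]$, by arc length. After subdividing it, we may assume that there are vector fields $X_i$ as in Lemma~\ref{lem:der}, with $\|X_i\|_\infty\le1$, that form an orthonormal frame along the curve. Write $\dot m_r=\sum_iv_i(r)X_i$, so that $\sum_i|v_i|\le\sqrt{\dim M}$.

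\emph{A derivation along the curve.} The algebra $\mathcal N:=\int_I^\oplus N_{m_r}\,dr$ is a weak closure of the nuclear algebra $\aA\otimes C(I)$, so it is injective. The homomorphism $\aA\to\mathcal N$ therefore extends to a unital completely positive map $\Phi:\End(\hK)\to\mathcal N$. This map is automatically $\aA$-bilinear. Put
\[
	\nabla a:=\int_G\alpha_g^{-1}\Bigl(\sum_iv_i\,\Phi\bigl(\delta_{X_i}(\alpha_g(a))\bigr)\Bigr)\,dg .
\]
Then $\nabla:\aA_0\to\mathcal N$ is an equivariant $^*$-derivation with $\|\nabla a\|\le\sqrt{\dim M}\,\ell(a)$. On $\aB_0$ it is the derivative along the curve. In particular,
\begin{equation}\label{eq:dE}
	\tfrac{d}{dr}E(a)(m_r)=E(\nabla a)(r)\qquad\forall a\in\aA_0 .
\end{equation}
Here and below, derivatives exist almost everywhere and differential equations are understood in integrated form.

\emph{Parallel vectors.} For each irreducible $\sigma$ choose a covariant isometry $s$ over $\aA_0$. Put $p:=ss^*$ and $\Omega:=\nabla(s)s^*$. The matrix $\Omega$ is $G$-invariant, so it is a bounded measurable function $I\to M_n(R)$. We have $\Omega p=\Omega$ and $\dot p=\Omega+\Omega^*$. Moreover, $p\Omega$ is skew-adjoint because $s^*s=1$.

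It follows that $\tilde\Omega:=\Omega-\Omega^*(1-p)$ is skew-adjoint and that $\dot p=[\tilde\Omega,p]$. The solution of $\dot w=\tilde\Omega w$, $w(0)=1$, is thus unitary and conjugates $p(m_0)$ to $p(m_r)$. Put $u(r):=w(r)p(m_0)$. Then $\dot u=\Omega u$, and $u(r)$ is a partial isometry from $p(m_0)$ onto $p(m_r)$. Furthermore,
\begin{equation}\label{eq:par}
	\nabla(s^*)u+s^*\dot u=\nabla(s^*)u+s^*\nabla(s)s^*u=\nabla(s^*)(1-p)u=0 .
\end{equation}

Call a family $\zeta(r)\in\hH_{m_r}$ \emph{parallel} if it is a linear combination of components of columns $s^*_{m_r}u(r)\xi$, for various $\sigma$ and $\xi\in L^2(R)^n$. For each $r$, the values of parallel families are dense in $\hH_{m_r}$. By~\eqref{eq:par}, a parallel family has the form $\zeta=\sum_ia_i\xi_i$, with $a_i\in\aA_0$ and Lipschitz functions $\xi_i:I\to L^2(R)$, where
\[
	\sum_i\bigl(\nabla(a_i)\xi_i+a_i\dot\xi_i\bigr)=0 .
\]
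For two such families, $\langle\zeta',a\zeta\rangle=\sum_{i,j}\langle\xi_j',E(a_j'^*aa_i)\xi_i\rangle$. Equation~\eqref{eq:dE} and the Leibniz rule now give
\begin{equation}\label{eq:heis}
	\tfrac{d}{dr}\langle\zeta',a\zeta\rangle=\langle\zeta',\nabla(a)\zeta\rangle\qquad\forall a\in\aA_0 .
\end{equation}
Taking $a=1$, we see that $W_r\zeta(0):=\zeta(r)$ defines equivariant unitaries $W_r:\hH_{m_0}\to\hH_{m_r}$.

\emph{The isomorphism.} Put $\phi_r(a):=W_r^*a_{m_r}W_r$. By~\eqref{eq:heis},
\begin{equation}\label{eq:flow}
	\tfrac{d}{dr}\phi_r(a)=W_r^*\,(\nabla a)(r)\,W_r .
\end{equation}
This proves~\eqref{eq:lip} for $\Pi:=\Ad W_\lambda^*$.

Apply~\eqref{eq:flow} to $a=fU^k$, where $f$ is a smooth function of weight $k$ that does not vanish near a given point of the curve. It shows that $W_r^*U^kW_r$ is locally constant. Hence $W_r$ intertwines the actions of $R$.

Next apply~\eqref{eq:flow} to $s$. Since $\nabla s=\Omega s$, we get $\frac{d}{dr}\phi_r(s)=\Omega(r)\phi_r(s)$. By uniqueness of solutions, $\phi_r(s)=u(r)s_{m_0}$, and so also $s_{m_0}=u(r)^*\phi_r(s)$. Each of the algebras $N_{m_r}$ is generated by $R$ and the entries of the isometries. Therefore $\Pi$ maps $N_{m'}$ onto $N_m$.
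\end{proof}

\subsection{Transporting the C$^*$-fibres}

The connection form $\Omega$ above is only measurable and takes values in $R$. The transport is nevertheless continuous.

\begin{theorem}\label{thm:transport}
The isomorphism $\Pi$ of Lemma~\ref{lem:vN} maps $Q_{m'}$ onto $Q_m$. Moreover, each $Q_m$ is a homogeneous fibre.
\end{theorem}
\begin{proof}
For $x\in K$ the points $m$ and $xm$ define the same state of $\aA$. So $a_m\mapsto a_{xm}$ is an isomorphism $Q_m\to Q_{xm}$. It restricts to $\beta_x$ on $\bA$ and extends to the weak closures. Compose it with the transport along a curve of length at most $2d(m,xm)$. We obtain an equivariant automorphism $g_x$ of $N_m$ that restricts to $\beta_x$ on $R$. By~\eqref{eq:lip},
\begin{equation}\label{eq:gx}
	\lim_{x\to1}\|g_x(y)-y\|=0\qquad\forall y\in Q_m .
\end{equation}
Define $g_x'$ on $N_{m'}$ in the same way.

Let $s$ and $s'$ be the images in $Q_m$ and $Q_{m'}$ of a covariant isometry over $\aA$. Put $u:=\Pi(s')s^*\in M_n(R)$, so that $\Pi(s')=us$. The automorphism $h_x:=g_x\Pi g_x'^{-1}\Pi^{-1}$ of $N_m$ is equivariant and fixes $R$ pointwise. We have
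\[
	\beta_x(u)=g_x(u)=h_x\Pi\bigl(g_x'(s')\bigr)\,g_x(s)^* .
\]
By~\eqref{eq:gx}, it follows that $\|\beta_x(u)-u\,h_x(s)s^*\|\to0$ as $x\to1$.

Now $\beta_x(u)\to u$ weakly, so $u\,h_x(s)s^*\to u$ weakly. By Lemma~\ref{lem:fibre}, these matrices lie in a fixed finite-dimensional space, and hence they converge in norm. Thus $\beta_x(u)\to u$ in norm, which means that $u\in M_n(\bA)$. Consequently $\Pi(s')$ has entries in $Q_m$, and $\Pi(Q_{m'})=Q_m$ by (F1) and (F2).

In particular, $g_x\in L_{Q_m}$, so $\rho$ is onto. Let $l_n$ be a sequence in $L_{Q_m}$ with $x_n:=\rho(l_n)\to x$. Then $l_n=h_n\,g_{x_nx^{-1}}\,g_x$ with $h_n\in L^0_{Q_m}$. By~\eqref{eq:gx} and Lemma~\ref{lem:fibre}, it has a convergent subsequence. So $L_{Q_m}$ is compact.
\end{proof}

\section{Classifying the bundles}\label{sec:class}

We now assemble the fibres and obtain the main result.

\begin{theorem}\label{thm:main}
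Let $G$ be a compact Lie group and $\aA$ a principal $G$-bundle over the Connes--Landi manifold $\aB$. The following statements are equivalent:
\begin{itemize}
\item[(a)] $D_\aB$ has a central lift to $\aA$.
\item[(b)] $\aA$ is toric.
\end{itemize}
If $K$ is trivial, they are also equivalent to:
\begin{itemize}
\item[(c)] $C(M)$ is central in $\aA$, and $D_\aB$ has a lift to $\aA$.
\end{itemize}
The fibre $Q$ of a toric bundle is unique up to isomorphism. For fixed $Q$, the bundles $\aA(P,Q)$ and $\aA(P',Q)$ are isomorphic if and only if $P$ and $P'$ are $L_Q$-equivariantly homeomorphic over $M$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:toric} shows that (b) implies (a) and, for trivial $K$, also (c). Conversely, assume (a) or (c), so that Section~\ref{sec:transport} applies. Fix a point of $M_0$, and let $Q$ be the fibre there. Put $L:=L_Q$ and $L^0:=L_Q^0$.

For $m\in M_0$ let $P_m$ be the set of equivariant homomorphisms $\aA\to Q$ that restrict to $\ev_m$ on $\aB$. Such a map pulls the faithful state $\tr\circ E$ back to the state defining $Q_m$. By (F2), it therefore factors through an isomorphism $Q_m\to Q$. By Theorem~\ref{thm:transport}, $P_m$ is nonempty, and so it is a single $L^0$-orbit. Also $g\circ P_m=P_{\rho(g)m}$ for $g\in L$. With $C:=2\sqrt{\dim M}$, the estimate~\eqref{eq:lip} gives:
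\begin{itemize}
\item[(T)] For $m,m'\in M_0$ and $\phi\in P_m$ there is $\phi'\in P_{m'}$ with $\|\phi(a)-\phi'(a)\|\le C\,d(m,m')\,\ell(a)$ for all $a\in\aA_0$.
\end{itemize}
Let $P$ be the closure of $\bigcup_{m\in M_0}P_m$ in the completely metrizable space of homomorphisms $\aA\to Q$. The group $L$ acts continuously on $P$. Each $\phi\in P$ restricts on $\aB$ to $\ev_{q(\phi)}$ for a unique point $q(\phi)\in M$. The map $q$ is continuous and equivariant.

\emph{$P$ is compact and $q$ is onto.} Let $m_n\in M_0$ converge to a point $m\in M$, and let $\phi_n\in P_{m_n}$. Passing to a subsequence, we may assume that $\sum d(m_n,m_{n+1})<\infty$. Repeated use of (T) gives a convergent sequence $\psi_n\in P_{m_n}$. We have $\phi_n=h_n\psi_n$ with $h_n$ in the compact group $L^0$. So $\phi_n$ has a convergent subsequence, and its limit lies over $m$.

\emph{The fibres of $q$ are $L^0$-orbits.} Let $\phi=\lim\phi_n$ and $\phi'=\lim\phi_n'$ lie over the same point, with $\phi_n\in P_{m_n}$ and $\phi_n'\in P_{m_n'}$. Then $d(m_n,m_n')\to0$. By (T), we may replace $\phi_n'$ by an element $h_n\phi_n$ of $P_{m_n}$ without changing the limit. Hence $\phi'=h\phi$ for any limit point $h$ of $h_n$.

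\emph{$L^0$ acts freely.} Suppose that $h\phi=\phi$ with $h\in L^0$. Then $h$ fixes $\bA$ and all covariant isometries $\phi(s)$. So $h=1$ by (F1).

By Lemma~\ref{lem:smooth} in the appendix, $P$ can be given the smooth structure of a $Q$-structure. The map
\[
	\aA\to\aA(P,Q),\qquad a\mapsto\bigl(\phi\mapsto\phi(a)\bigr),
\]
is an equivariant homomorphism and is the identity on $\aB$. By (F2), it is an isomorphism. This proves (b).

It remains to prove uniqueness. The space $P$ just constructed depends only on the bundle $\aA$ and on $Q$. Let $\aA=\aA(P',Q')$. Evaluation at a point of $P'$ over $m\in M_0$ induces an isomorphism $Q_m\cong Q'$, so we may take $Q=Q'$. Then $p\mapsto\ev_p$ is a continuous $L$-equivariant map $P'\to P$ over $M$. A map of principal $L^0$-bundles over $M$ is a homeomorphism.
\end{proof}

\begin{corollary}\label{cor:torus}
If $D_\aB$ has a central lift to $\aA$, then the gauge action of $K$ on $\aB$ lifts to an action of a compact Abelian Lie group $\tilde K$ on $\aA$ that commutes with $G$.
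\end{corollary}
\begin{proof}
Let $\aA=\aA(P,Q)$. The automorphisms $\Ad U^k$ of $Q$ lie in $L_Q$. They are central in $L_Q$, because its elements multiply $U^k$ by scalars. Their closure $\tilde K$ maps onto $K$, and it acts on $\aA(P,Q)$ pointwise.
\end{proof}

For trivial $K$, the group $L_Q$ is the full equivariant automorphism group of $Q$. The toric bundles are then the locally trivial ones, and we obtain a statement about arbitrary lifts.

\begin{corollary}\label{cor:ehr}
Let $\aA$ be a principal $G$-bundle over $C(M)$ in which $C(M)$ is central. The Dirac operator of $M$ has a lift to $\aA$ if and only if $\aA$ is the section algebra of a locally trivial bundle of $G$-algebras.
\end{corollary}

For instance, a noncommutative principal torus bundle in the sense of~\cite{ENOO} has no lift unless the commutation matrix of its fibres is constant. This holds for every choice of $\aA_0$.

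We finally determine the gauge fields. Let $\aA_0\subseteq\aA(P,Q)$ be as in Theorem~\ref{thm:toric}. A \emph{connection} on $\aA_0$ is a $G$-equivariant $^*$-derivation that extends $d$ and takes values in the smooth horizontal $L_Q$-equivariant one-forms on $P$ with coefficients in $Q$.

\begin{corollary}\label{cor:conn}
The connections on $\aA_0$ are precisely the horizontal derivatives of the $L_Q$-invariant principal connections on $P\to M$.
\end{corollary}
\begin{proof}
Subtract from a given connection the horizontal derivative of one invariant principal connection. The difference $\partial$ is a derivation that vanishes on $\aB_0$. Evaluate it on a tangent vector at a point $p$ over $M_0$.

By~\eqref{eq:frame}, the result depends only on $a(p)$, and it is bounded in $a(p)$ on each isotypic component. So it defines an equivariant $^*$-derivation of the $G$-finite part of $Q$ that vanishes on $\bA$. Its exponentials preserve $\tr\circ E$. They therefore extend to a one-parameter subgroup of $L_Q^0$. Thus $\partial$ is given over $M_0$ by a horizontal equivariant one-form with values in the Lie algebra of $L_Q^0$.

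Let $s$ be an isometry over $\aA_0$ for $\sigma_0$. By (F1), the linear map $\xi\mapsto\xi(s(p))$ on that Lie algebra is injective for every $p\in P$, and it depends smoothly on $p$. Since $\partial(s)$ is smooth on $P$, the one-form extends smoothly to $P$. Adding it to the chosen principal connection proves the claim.
\end{proof}

\section{Example: Simple quantum tori}\label{sec:qt}

Let $M=K=\T^n$, so that $\aB=\bA$ is a simple quantum torus. A $Q$-structure is then a single free $L_Q$-orbit, and $\aA(P,Q)\cong Q$. So the toric bundles are exactly the homogeneous fibres. The quantum $4$-torus of~\cite[Sec.~7]{SW} is an example when its base is simple.

\begin{corollary}\label{cor:cleft}
Let $\aA$ be a principal $G$-bundle over a simple quantum torus to which the Dirac operator has a central lift. Then $\aA$ is cleft. In particular, all associated vector bundles are free modules.
\end{corollary}
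\begin{proof}
The action of $L_\aA\times G$ is ergodic, so $\aA$ has a tracial state. Fix $\sigma$ of dimension $d$. Consider the $\sigma$-covariant rows that are eigenvectors of the group $\tilde K$ of Corollary~\ref{cor:torus}. For such a row $x$, the element $xx^*\in\bA$ is gauge invariant, hence a scalar.

Let $y$ be a matrix with a maximal number $r$ of such rows subject to $yy^*=1_r$. The trace shows that $r\le d$. For any eigenrow $x$, the row $x-xy^*y$ is an eigenrow orthogonal to those of $y$, so it vanishes. Eigenrows are total among the covariant rows. Hence $s=sy^*y$ for a covariant isometry $s$, which gives $y^*y=1_d$. The trace now yields $r=d$, so $y$ is a covariant unitary.
\end{proof}

Thus no topologically nontrivial principal bundle over a simple quantum torus carries a central lift, whatever the structure group.

\section{Example: A double covering}\label{sec:double}

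In~\cite[Rem.~5.2]{SW} it is asked whether a more refined construction could always produce a lift that embeds one-forms. We show that this is impossible, even for $G=\Z/2$ and a simple quantum $2$-torus. The example uses a smooth automorphism of the type found by Kodaka~\cite{Kod} for Liouville parameters.

Let $\aB$ be generated by unitaries $u=e^{2\pi iy}$ and $v$ with $vuv^*=e^{2\pi i\vartheta}u$, and let $D_\aB$ be its flat Dirac operator. Put
\[
	q_j:=3^{j!},\qquad
	\vartheta:=\sum_{j\ge1}q_j^{-1},\qquad
	f(y):=\sum_{j\ge1}q_j^{-j}\cos(2\pi q_jy).
\]
The function $f$ is smooth, and $f(y+\frac12)=-f(y)$. Hence $\psi(u):=-u$ and $\psi(v):=e^{if}v$ define an automorphism of $\aB_0$ of order two. Let $\aA:=\aB\rtimes_\psi\Z/2$, with implementing unitary $w$ and the dual action.

\begin{theorem}\label{thm:double}
The bundle $\aA$ satisfies the hypotheses of~\cite{SW}, so $D_\aB$ has a lift to $\aA$. No lift embeds one-forms.
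\end{theorem}
\begin{proof}
The factor system of $w$ is smooth, and the suprema in~\cite[Thm.~5.9]{SW} run over two representations. This proves the first claim.

Suppose that some lift embeds one-forms. Its algebra $\aA_0$ contains an odd invertible element close to $w$. Since $\aB_0$ is closed under holomorphic functional calculus, $\aA_0$ also contains the unitary part $w'=\xi w$ of that element. Here $\xi\in\aB$ is unitary. Put $\psi':=\Ad w'$, an automorphism of $\aB_0$.

The form $\eta:=v^*dv$ is central in $\Omega^1$. So $c_\aA(\eta)$ commutes with $\aB$, and $[D_\aA,v^k]=kv^kc_\aA(\eta)$. Conjugating with $w'$ and compressing with $t$, we obtain
\[
	c\bigl(\psi'(v^k)^*\,d\psi'(v^k)\bigr)=k\Gamma+O(1),
	\qquad
	\Gamma:=t^*w'c_\aA(\eta)w'^*t .
\]
The operator $\Gamma$ commutes with $\aB$ and is a norm limit of Clifford multiplications. Since $\aB$ has trivial centre, $\Gamma=c(\omega)$ for a form $\omega$ with constant coefficients.

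The map $z\mapsto\tr(z^*dz)$ on smooth unitaries is additive and depends only on the class in $K_1(\aB)$. The unitary $\psi'(v)=\xi e^{if}v\xi^*$ has the same class as $v$. Taking traces in the last display therefore gives $\omega=\eta$.

It follows that the unitaries $z_k:=\psi'(v^k)v^{-k}$ have uniformly bounded derivatives. So they form a precompact subset of $\aB$. With $f_k(y):=\sum_{i=0}^{k-1}f(y+i\vartheta)$ we have
\[
	z_k=\xi\,e^{if_k}\,v^k\xi^*v^{-k}.
\]
The automorphisms $\Ad v^k$ lie in the compact gauge group. Hence the functions $e^{if_k}$ are precompact in $C(\T)$, and the $f_k$ are equicontinuous. Their Fourier coefficients must then tend to zero uniformly in $k$.

However, the distance from $q_j\vartheta$ to $\Z$ is nonzero and at most $2q_j^{-j}$. Therefore
\[
	\sup_k|\hat f_k(q_j)|
	=\frac{q_j^{-j}}2\,\sup_k\frac{|1-e^{2\pi ikq_j\vartheta}|}{|1-e^{2\pi iq_j\vartheta}|}
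	\ge\frac1{4\pi}
\]
for all $j$. This is a contradiction.
\end{proof}

\section{Example: Quasi-periodic cocycles}\label{sec:cocycle}

We finally show that being toric is unstable under smooth perturbations, for every irrational parameter. Let $\aB$ be generated by $u$ and $v$ as in Section~\ref{sec:double}, now with an arbitrary irrational $\vartheta$, and let $G=\SU(2)$. A smooth map $\kappa:\T\to G$ defines the skew product $(y,g)\mapsto(y+\vartheta,\kappa(y)g)$ on $\T\times G$. Put
\[
	\aA_\kappa:=C(\T\times G)\rtimes\Z ,
\]
with $G$ acting by right translations. This is a principal bundle over $\aB$, and $s(y,g):=g$ is a covariant unitary. For $k\ge1$ we have
\begin{equation}\label{eq:cocycle}
	v^ksv^{-k}=\kappa_ks,
	\qquad
	\kappa_k(y):=\kappa(y+(k-1)\vartheta)\cdots\kappa(y).
\end{equation}
Let $\mathcal R$ be the closure in $C^\infty(\T,G)$ of the reducible cocycles $z(y+\vartheta)\,g_0\,z(y)^{-1}$, with $z$ smooth and $g_0\in G$. It contains $\kappa=1$, which gives the trivial bundle.

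\begin{theorem}
For a dense $G_\delta$ set of $\kappa\in\mathcal R$, the bundle $\aA_\kappa$ is not toric, and $D_\aB$ has no lift at all whose algebra contains the entries of $s$.
\end{theorem}
\begin{proof}
We first show that either property, being toric or having such a lift, forces the $\kappa_k$ to be equicontinuous. If $\aA_\kappa$ is toric, the automorphisms $\Ad v^k$ lie in a compact group, and the claim follows from~\eqref{eq:cocycle}.

Given a lift as in the statement, write $\kappa_k^{\otimes n}=v^ks^{\otimes n}v^{-k}(s^{\otimes n})^*$. The logarithmic derivative of $\kappa_k^{\otimes n}$ is a sum of $n$ copies of one skew-Hermitian matrix, acting on different tensor factors. Hence
\[
	n\|\kappa_k'\|_\infty=\|[D_\aB,\kappa_k^{\otimes n}]\|\le2k\|[D_\aA,v]\|+2n\|[D_\aA,s]\| .
\]
Letting $n\to\infty$, we obtain $\sup_k\|\kappa_k'\|_\infty<\infty$.

It remains to see that equicontinuity is a meagre property. We use the conjugation method of Anosov and Katok~\cite{AK}; compare Eliasson~\cite{El}. Let $F_j\subseteq\mathcal R$ be the closed set of $\kappa$ with $\|\kappa_k(y)-\kappa_k(y')\|\le1$ for all $k$ and all $|y-y'|\le1/j$. Every equicontinuous cocycle lies in some $F_j$. We show that $F_j$ has empty interior.

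Start with a reducible cocycle, where we may assume that $g_0$ is diagonal. Put
\[
	z_l(y):={\rm diag}(e^{2\pi ily},e^{-2\pi ily}),
	\qquad
	J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
There are arbitrarily large $l$ for which $z_l(\vartheta)$ is as close to $g_0$ as we wish. Fix such an $l$, and then take $k$ large. The reducible cocycle
\[
	\kappa(y):=(zz_l)(y+\vartheta)\,e^{\pi J/2k}\,(zz_l)(y)^{-1}
\]
is close to the given one in $C^\infty(\T,G)$. Its $k$-th iterate is
\[
	\kappa_k(y)=z(y+k\vartheta)\,z_l(k\vartheta)\,z_{2l}(y)\,J\,z(y)^{-1}.
\]
Replacing $y$ by $y+1/(4l)$ changes the sign of $z_{2l}(y)$ and moves the other factors by $O(1/l)$. So $\kappa\notin F_j$ for large $l$. Baire's theorem completes the proof.
\end{proof}

\appendix
\section{Complementary results and proofs}

We include a proof of the following standard smoothing result, which was used in Theorem~\ref{thm:main}.

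\begin{lemma}\label{lem:smooth}
Let $1\to L^0\to L\to K\to1$ be an extension of compact Lie groups. Let $P$ be a compact Hausdorff $L$-space on which $L^0$ acts freely, with $P/L^0=M$ as a $K$-space. Then $P$ has a smooth structure for which the action is smooth and $P\to M$ is a smooth principal $L^0$-bundle.
\end{lemma}
\begin{proof}
Each orbit of $P$ embeds equivariantly into a finite-dimensional representation of $L$, and this embedding extends to an equivariant map on $P$; see~\cite[Ch.~0 and~I]{Bre}. In any such representation, the vectors with trivial $L^0$-stabilizer form an open invariant set. Taking a finite direct sum, we obtain an equivariant map from $P$ into the set $W$ of these vectors in a single representation. So $P$ is the pullback of the smooth principal bundle $W\to W/L^0$ along a continuous $K$-map $f:M\to W/L^0$.

By~\cite[Thm.~VI.4.2]{Bre}, there is a smooth $K$-map $f'$ uniformly close to $f$. Choose an invariant metric on $W/L^0$ and an invariant connection on $W$. Parallel transport along the short geodesics from $f(m)$ to $f'(m)$ identifies the two pullbacks $L$-equivariantly.
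\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D.~V. Anosov and A.~B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970).
\bibitem{ABPS} P.~Aschieri, P.~Bieliavsky, C.~Pagani, and A.~Schenkel, Noncommutative principal bundles through twist deformation, \emph{Comm. Math. Phys.} 352 (2017).
\bibitem{BMR} J.~Bellissard, M.~Marcolli, and K.~Reihani, Dynamical systems on spectral metric spaces, arXiv:1008.4617.
\bibitem{Bre} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.
\bibitem{BW} H.~Bursztyn and S.~Waldmann, Bimodule deformations, Picard groups and contravariant connections, \emph{K-Theory} 31 (2004).
\bibitem{Ca15} B.~\'Ca\'ci\'c, A reconstruction theorem for Connes--Landi deformations of commutative spectral triples, \emph{J. Geom. Phys.} 98 (2015).
\bibitem{Ca24} B.~\'Ca\'ci\'c, Geometric foundations for classical U(1)-gauge theory on noncommutative manifolds, arXiv:2301.01749.
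\bibitem{CM} B.~\'Ca\'ci\'c and B.~Mesland, Gauge theory on noncommutative Riemannian principal bundles, arXiv:1912.04179.
\bibitem{CDV} A.~Connes and M.~Dubois-Violette, Noncommutative finite-dimensional manifolds~I, \emph{Comm. Math. Phys.} 230 (2002).
\bibitem{CL} A.~Connes and G.~Landi, Noncommutative manifolds, the instanton algebra and isospectral deformations, \emph{Comm. Math. Phys.} 221 (2001).
\bibitem{DS} L.~D\k{a}browski and A.~Sitarz, Noncommutative circle bundles and new Dirac operators, arXiv:1012.3055.
\bibitem{DZ} L.~D\k{a}browski and A.~Zucca, Dirac operators on noncommutative principal torus bundles, arXiv:1308.4738.
\bibitem{DLRZ} S.~Doplicher, R.~Longo, J.~E. Roberts, and L.~Zsid\'o, A remark on quantum group actions and nuclearity, \emph{Rev. Math. Phys.} 14 (2002).
\bibitem{ENOO} S.~Echterhoff, R.~Nest, and H.~Oyono-Oyono, Principal non-commutative torus bundles, \emph{Proc. Lond. Math. Soc.} 99 (2009).
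\bibitem{El} L.~H. Eliasson, Ergodic skew-systems on $\T^d\times{\rm SO}(3,\mathbb R)$, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem{FGM} M.~Fries, M.~Goffeng, and A.~Masters, Parabolic noncommutative geometry, arXiv:2503.12938.
\bibitem{HLS} R.~H{\o}egh-Krohn, M.~B. Landstad, and E.~St{\o}rmer, Compact ergodic groups of automorphisms, \emph{Ann. of Math.} 114 (1981).
\bibitem{Kaad} J.~Kaad, Noncommutative metric geometry of quantum circle bundles, arXiv:2410.03475.
\bibitem{Kod} K.~Kodaka, A diffeomorphism of an irrational rotation C$^*$-algebra by a non-generic rotation, \emph{J. Operator Theory} 23 (1990).
\bibitem{LvS} G.~Landi and W.~van Suijlekom, Principal fibrations from noncommutative spheres, \emph{Comm. Math. Phys.} 260 (2005).
\bibitem{Lat} F.~Latr\'emoli\`ere, Metric spectral geometry of $\Z^d$-crossed products beyond equicontinuity, arXiv:2610.05952.
\bibitem{SW3} K.~Schwieger and S.~Wagner, Part~III, Free actions of compact quantum groups on C$^*$-algebras, \emph{SIGMA} 13 (2017).
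\bibitem{SW} K.~Schwieger and S.~Wagner, Lifting spectral triples to noncommutative principal bundles, arXiv:2012.15364.
\bibitem{SWAt} K.~Schwieger and S.~Wagner, An Atiyah sequence for noncommutative principal bundles, \emph{SIGMA} 18 (2022).
\bibitem{Wag} S.~Wagner, Spectral geometry of saturated Fell bundles, arXiv:2610.15395.
\end{thebibliography}

\end{document}
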